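\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\He}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dcc}{d_{\mathrm{cc}}}
\newcommand{\Rm}{\mathrm{Riem}}
\newcommand{\td}{\widetilde d}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\diverg}{div}

\begin{document}

\title[Smoothing and non-smoothing: short proofs]{Short proofs of smoothing and non-smoothing for the Gigli--Mantegazza flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erbar and Juillet showed that the Gigli--Mantegazza flow leaves a singularity at the apex of the Euclidean cones of angle $\pi$ and $\pi/2$, and that it makes the Heisenberg group Riemannian. We give short proofs. Firstly, we treat all cones of angle $2\pi/k$, $k\ge2$, at once by comparing heat kernels with their covariance matrices. Secondly, we obtain the Riemannian metric on the Heisenberg group from one integration by parts. One numerical bound, which was quoted without a square root in the original statement, is proved in corrected form.
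\end{abstract}

\maketitle

\section{Introduction}

Heat diffusion regularizes functions, and one may ask whether it can also regularize a distance. Gigli and Mantegazza \cite{GM} proposed to replace each point of a space by its heat kernel measure at time $t$, and to measure the length of curves in the $L^2$ Wasserstein space. On a compact Riemannian manifold the resulting \emph{convoluted distances} $d_t$ agree with the Ricci flow to first order at $t=0$. Bandara, Lakzian and Munn \cite{BLM} studied the regularity of $d_t$ away from conic singularities. Erbar and Juillet \cite{EJ} determined what happens at the singularity for two cones, and they also treated the Heisenberg group. This note gives simpler proofs of their three main theorems.

Let $(C(\theta),d)$ be the two-dimensional Euclidean cone of angle $\theta$, pointed at its apex $o$. Consider the circle $\{d(o,\cdot)=r\}$, and let $l_t(r)$ and $\rho_t(r)$ be its length and its radius at time $t$. As in \cite{EJ}, the \emph{angle} of $d_t$ at $o$ is $\lim_{r\to0}l_t(r)/\rho_t(r)$.

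\begin{theorem}\label{thm:1}
For all $t>0$, the angle of $(C(\pi),d_t)$ at the apex is $\sqrt2\pi$. When $t\to0$, this space converges to $(C(\pi),d)$, both pointwise and in the pointed Gromov--Hausdorff sense. When $t\to\infty$, its pointed Gromov--Hausdorff limit is $C(\sqrt2\pi)$.
\end{theorem}

\begin{theorem}\label{thm:2}
For all $t>0$, the angle of $(C(\pi/2),d_t)$ at the apex is zero. When $t\to0$, this space converges to $(C(\pi/2),d)$, both pointwise and in the pointed Gromov--Hausdorff sense. When $t\to\infty$, its pointed Gromov--Hausdorff limit is the half-line $\R^+$.
\end{theorem}

The proofs in \cite{EJ} first represent $d_t$ by a warped metric tensor. This requires a bi-Lipschitz estimate away from the apex and the solution of a weighted elliptic equation. The tensor is then expanded for each cone separately, using approximate solutions and a uniform Poincar\'e inequality. None of these steps is needed here. We show that, near the apex, the distance is read off the covariance matrix of the heat kernel lifted to $\R^2$. For $C(\pi)$ these matrices form a round cone of angle $\sqrt2\pi$, and for $C(\pi/2)$ they form a half-line. See Theorem \ref{thm:cone} and Proposition \ref{prop:zero}.

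The closest earlier result is due to Chen and Niles-Weed \cite{CNW}. For two fixed measures smoothed by a wide Gaussian, they express the asymptotic Wasserstein distance through the first moments that differ. We need estimates along curves and do not use their theorem, but the density bound \eqref{eq:jensen} appears in their proof. Our lower bound is an elementary variant of Gelbrich's covariance bound \cite{Gel}.

\medskip

The Heisenberg group $\He$ is $\R^3$ with the product
\[
(x,y,u)\cdot(x',y',u')=\big(x+x',\,y+y',\,u+u'+\tfrac12(xy'-x'y)\big).
\]
The fields $X=\partial_x-\frac y2\partial_u$, $Y=\partial_y+\frac x2\partial_u$ and $U=[X,Y]=\partial_u$ are left invariant. We write $\dcc$ for the sub-Riemannian distance with orthonormal frame $X,Y$, and $d_{\Rm(\eps)}$ for the Riemannian distance with orthonormal frame $X,Y,\eps U$.

\begin{theorem}\label{thm:3}
There are constants $K,\kappa>0$, with $K^2\ge2$ and $K/\kappa<\sqrt2$, such that the convoluted distance of $(\He,\dcc)$ is $d_t=Kd_{\Rm(\kappa\sqrt t)}$ for all $t>0$. When $t\to0$, we have $d_t\to K\dcc$ pointwise, and $(\He,d_t)\to(\He,\dcc)$ in the pointed Gromov--Hausdorff sense.
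\end{theorem}

This statement differs from \cite[Theorem 1.3]{EJ} in one place: the bound printed there is $K\ge2$, and \emph{we do not prove that bound}. In \cite[Remark 4.8]{EJ} it is obtained by identifying $K$ with the constant $C_2$ of Driver and Melcher \cite{DM} and quoting $C_2\ge2$. However, the quoted bound concerns the best constant in the \emph{squared} inequality $|\nabla P_tf|^2\le C_2P_t(|\nabla f|^2)$, see \cite[Section 1]{BBBC}. That constant equals $K^2$ (Remark \ref{rem:K}). So the argument of \cite{EJ} also yields $K^2\ge2$, whereas the printed bound would mean $C_2\ge4$.

The proof in \cite{EJ} relies on the gradient estimate for the heat semigroup, on Kuwada's duality and on the Poincar\'e inequality for the heat kernel. We replace all three by an explicit velocity field. It comes from the integration by parts used by Bakry, Baudoin, Bonnefont and Chafa\"\i\ \cite[Theorem 4.1]{BBBC}, whose vertical case also appears in \cite[Remark 4.7]{EJ}. The variational description of the metric goes back to \cite{GM}. The lifting and scaling reductions are those of \cite{EJ}, and we include their proofs.

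\medskip

Section \ref{sec:flow} fixes the definitions. The cones are treated in Section \ref{sec:cone} and the Heisenberg group in Section \ref{sec:H}.

\section{Construction of the flow}\label{sec:flow}

Let $\nu_p^t$ be the heat kernel measure at time $t$ centered at $p$, and let $W$ be the $L^2$ Wasserstein distance. We put
\[
\td_t(p,q)=W(\nu^t_p,\nu^t_q),\qquad
L_t(\gamma)=\sup\sum_i\td_t(\gamma_{s_i},\gamma_{s_{i+1}}),\qquad
d_t(p,q)=\inf_\gamma L_t(\gamma).
\]
The supremum runs over partitions, and the infimum over $\td_t$-continuous curves from $p$ to $q$. In particular $\td_t\le d_t$.

Lengths will be bounded from above by the easy half of the characterization of absolutely continuous curves of measures. On $\He$, the symbol $\nabla f$ stands for $(Xf,Yf)$.

\begin{proposition}[{\cite[Theorem 8.3.1]{AGS}, \cite[Proposition 3.1]{Ju}}]\label{prop:ce}
Let $(\mu_s)_{s\in[0,1]}$ be a weakly continuous curve of probability measures with finite second moment on $\R^2$ or on $(\He,\dcc)$. Let $(V_s)$ be a Borel family of $\R^2$-valued maps such that $\int_0^1\norm{V_s}^2_{L^2(\mu_s)}\dd s<\infty$ and
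\[
\frac{\mathrm d}{\mathrm ds}\int f\dd\mu_s=\int V_s\cdot\nabla f\dd\mu_s\qquad\text{for all }f\in C_c^\infty .
\]
Then $(\mu_s)$ is $W$-continuous and has length at most $\int_0^1\norm{V_s}_{L^2(\mu_s)}\dd s$.
\end{proposition}

We check pointed Gromov--Hausdorff convergence of length spaces $(M_n,o_n)\to(M,o)$ in the usual way. We exhibit base point preserving surjections $F_n:M_n\to M$ whose distortion on $B(o_n,R)\cup F_n^{-1}(B(o,R))$ tends to zero for every $R$.

\section{The flow starting from a cone}\label{sec:cone}

\subsection{Preliminaries}

Fix $k\ge2$ and let $G$ be the group of rotations of the plane by multiples of $2\pi/k$. Then $C=C(2\pi/k)$ is $\R^2/G$, and we denote its points by representatives in $\R^2$. Let $g$ be a uniform random element of $G$, so that
\begin{equation}\label{eq:mean}
\E[gx]=0\qquad\text{for all }x\in\R^2 .
\end{equation}
Let $Z$ be an independent Gaussian vector with density $\eta(w)=(4\pi)^{-1}e^{-|w|^2/4}$. Its covariance is $2I$.

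Functions on $C$ are $G$-invariant functions on $\R^2$, and their integrals and Dirichlet energies are the Euclidean ones divided by $k$. Hence the heat semigroup of $C$ is the restriction of the Euclidean one, and $\nu_x^t$ is the law of the class of $x+\sqrt tZ$. It follows that
\begin{equation}\label{eq:scale}
\td_t(\sqrt t\,x,\sqrt t\,y)=\sqrt t\,\td_1(x,y),\qquad d_t(\sqrt t\,x,\sqrt t\,y)=\sqrt t\,d_1(x,y).
\end{equation}

\begin{proposition}\label{prop:zero}
We have $d-4\sqrt t\le d_t\le d$. Thus $(C,d_t)\to(C,d)$ as $t\to0$, pointwise and in the pointed Gromov--Hausdorff sense.
\end{proposition}

\begin{proof}
Using the same $Z$ for two closest representatives gives $\td_t\le d$. Since $d$ is a length distance, $d_t\le d$. Moreover $W(\delta_x,\nu_x^t)\le2\sqrt t$, so $\td_t\ge d-4\sqrt t$.
\end{proof}

Let $\mu_x$ be the law of $gx+Z$ on $\R^2$. Then
\begin{equation}\label{eq:lift}
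\td_1(x,y)=W(\mu_x,\mu_y).
\end{equation}
Indeed, projecting a coupling to $C$ does not increase its cost. Conversely, lift a coupling on $C$ measurably to a pair of closest representatives, and apply one independent uniform element of $G$ to both. This couples $\mu_x$ and $\mu_y$ at the same cost.

Since $W(\delta_0,\mu_x)^2=4+|x|^2$, the triangle inequality gives
\begin{equation}\label{eq:radius}
\Big|\sqrt{4+|x|^2}-\sqrt{4+|y|^2}\Big|\le\td_1(x,y).
\end{equation}

\subsection{The cone of covariance matrices}

We equip the symmetric $2\times2$ matrices with the Hilbert--Schmidt norm, and define on $C$ the map
\[
\Phi(x)=\frac1{\sqrt8}\,\E[gx\otimes gx].
\]
The measure $\mu_x$ is centered, with covariance $2I+\sqrt8\,\Phi(x)\le(2+|x|^2)I$. Let $\Sigma=\Phi(C)$ and let $d_\Sigma$ be its intrinsic distance. We have $|\Phi(x)|=\sigma|x|^2$ for a constant $\sigma>0$, and there are two cases.

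\begin{itemize}
\item If $k=2$, then $\Phi(x)=x\otimes x/\sqrt8$. For $e_\alpha=(\cos\alpha,\sin\alpha)$, the unit matrix $e_\alpha\otimes e_\alpha$ runs through a circle with period $\pi$ and speed $\sqrt2$. Hence $(\Sigma,d_\Sigma)$ is $C(\sqrt2\pi)$, and in polar coordinates $\Phi(r,\alpha)=(r^2/\sqrt8,\sqrt2\alpha)$.
\item If $k\ge3$, then $\Phi(x)$ commutes with $G$, so it is a multiple of $I$. Hence $(\Sigma,d_\Sigma)$ is $\R^+$.
\end{itemize}

The following lemma contains all the analysis needed for the cones. We write $L$ for Euclidean length, in the plane or in the space of matrices.

\begin{lemma}\label{lem:key}
There is a constant $c_0$ such that the following hold.
\begin{enumerate}
\item[(i)] If $|x|,|y|\le r$, then $|\Phi(x)-\Phi(y)|\le\sqrt{1+r^2/2}\;\td_1(x,y)$.
\item[(ii)] If $\gamma$ is a piecewise $C^1$ curve in the disc $\{|x|\le r\}$, with $r\le1$, then
\[
L_1(\gamma)\le L(\Phi\circ\gamma)+c_0r^2L(\gamma).
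\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $(A,B)$ be an optimal coupling of $\mu_x$ and $\mu_y$, and let $S$ be symmetric with $|S|=1$. The covariance bound shows that $\E|SA|^2$ and $\E|SB|^2$ are at most $2+r^2$. By Cauchy--Schwarz and \eqref{eq:lift},
\[
\sqrt8\,\langle S,\Phi(x)-\Phi(y)\rangle=\E\big[(A-B)\cdot S(A+B)\big]\le2\sqrt{2+r^2}\;\td_1(x,y).
\]
Now take the supremum over $S$.

(ii) By Jensen's inequality and \eqref{eq:mean}, the density $\eta_x$ of $\mu_x$ satisfies
\begin{equation}\label{eq:jensen}
\eta_x(w)=\E\,\eta(w-gx)\ge e^{-|x|^2/8\,\cdot\,2}\,\eta(w)=e^{-|x|^2/4}\eta(w).
\end{equation}
Write $x=\gamma_s$, $v=\dot\gamma_s$ and $S=\frac12(gx\otimes gv+gv\otimes gx)$. Then $|S|\le|x||v|$ and $\E S=\sqrt2\,D\Phi_x(v)$. Let $\tau$ be uniform on $[0,1]$ and independent of $g$. Using $\E[gv]=0$ and then the symmetry of the Hessian, we get
\begin{align*}
\partial_s\eta_{\gamma_s}(w)&=\E\big[gv\cdot\big(\nabla\eta(w)-\nabla\eta(w-gx)\big)\big]\\
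&=\E\big[gv\cdot\nabla^2\eta(w-\tau gx)\,gx\big]=-\diverg j(w),
\end{align*}
where $j(w)=-\E[S\nabla\eta(w-\tau gx)]$. So $V_s=j/\eta_x$ is a velocity field for $(\mu_{\gamma_s})$.

Put $\norm{j}_*^2=\int|j|^2/\eta$. The integral $\int|\nabla^2\eta(w-a)|^2/\eta(w)\dd w$ is bounded for $|a|\le1$, so $a\mapsto\nabla\eta(\cdot-a)$ is Lipschitz on the unit disc for the norm $\norm{\cdot}_*$. Therefore
\[
\norm{j+(\E S)\nabla\eta}_*=O(|x|^2|v|).
\]
Since $\nabla\eta(w)=-w\eta(w)/2$, we also have
\[
\norm{(\E S)\nabla\eta}_*^2=\tfrac14\,\E|(\E S)Z|^2=\tfrac12|\E S|^2=|D\Phi_x(v)|^2.
\]
Together with \eqref{eq:jensen}, this gives
\[
\norm{V_s}_{L^2(\mu_x)}\le e^{|x|^2/8}\norm{j}_*\le|D\Phi_x(v)|+c_0|x|^2|v| .
\]
We conclude by Proposition \ref{prop:ce} and \eqref{eq:lift}.
\end{proof}

\begin{proposition}\label{prop:compare}
Uniformly for $|x|,|y|\le r\le1$, we have
\[
d_1(x,y)=d_\Sigma\big(\Phi(x),\Phi(y)\big)+O(r^3).
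\]
\end{proposition}

\begin{proof}
Put $\Delta=d_\Sigma(\Phi(x),\Phi(y))$. Passing through the apex shows that $\Delta\le2\sigma r^2$.

\emph{Upper bound.} There is a piecewise $C^1$ curve $\gamma$ from $x$ to a representative of $y$, inside the disc of radius $r$, with $L(\Phi\circ\gamma)=\Delta$ and $L(\gamma)\le(2+\pi)r$. If $k\ge3$, or if $x$ or $y$ is the apex, take a radial segment and a circular arc. Otherwise, pull back a shortest segment of $C(\sqrt2\pi)$. This segment avoids the apex, its angle is monotone, and its radius is convex, which gives both bounds on $\gamma$. Lemma \ref{lem:key}(ii) now yields $d_1(x,y)\le\Delta+(2+\pi)c_0r^3$.

\emph{Lower bound.} Let $\gamma$ be a $\td_1$-continuous curve from $x$ to $y$. By \eqref{eq:radius}, $|\gamma_s|$ is continuous. Stop $\gamma$ when $|\gamma_s|$ first equals $2r$, if this happens. By Lemma \ref{lem:key}(i), the image of the stopped curve is a continuous curve in $\Sigma$ of length at most $\sqrt{1+2r^2}\,L_1(\gamma)$. This image either joins $\Phi(x)$ to $\Phi(y)$ or has length at least $4\sigma r^2-\sigma r^2\ge\Delta$. In both cases
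\[
L_1(\gamma)\ge(1+2r^2)^{-1/2}\Delta\ge\Delta-2\sigma r^4.\qedhere
\]
\end{proof}

\subsection{Persistence of the singularity}

With Proposition \ref{prop:zero}, the cases $k=2$ and $k=4$ of the next result are Theorems \ref{thm:1} and \ref{thm:2}.

\begin{theorem}\label{thm:cone}
Let $\beta=\sqrt2\pi$ if $k=2$, and $\beta=0$ if $k\ge3$. For all $t>0$, the space $(C,d_t)$ has angle $\beta$ and tangent cone $(\Sigma,d_\Sigma)$ at $o$. Moreover, $(\Sigma,d_\Sigma)$ is its pointed Gromov--Hausdorff limit as $t\to\infty$.
\end{theorem}

\begin{proof}
By \eqref{eq:scale} it suffices to compute the angle for $t=1$. The map $\Phi$ sends the circle of radius $r$ in $C$ to a curve of length $\beta\sigma r^2$. Lemma \ref{lem:key} and Proposition \ref{prop:compare} give
\[
l_1(r)=\beta\sigma r^2+O(r^3),\qquad\rho_1(r)=\sigma r^2+O(r^3).
\]
So the angle is $\beta$.

Again by \eqref{eq:scale}, both remaining claims say that $(C,d_1/\lambda)\to(\Sigma,d_\Sigma)$ as $\lambda\to0$. Consider the surjection $\Phi/\lambda:C\to\Sigma$ and fix $R$. If $|\Phi(x)|\le\lambda R$, then $|x|=O(\sqrt\lambda)$. By \eqref{eq:radius}, the same is true if $d_1(o,x)\le\lambda R$. On such points the distortion of $\Phi/\lambda$ is $O(\lambda^{3/2})/\lambda$ by Proposition \ref{prop:compare}, and this tends to zero.
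\end{proof}

\section{Smoothing the Heisenberg group}\label{sec:H}

\subsection{Heat kernel}

Write $z=(x,y)$. Let $\nu$ be the heat kernel measure of $X^2+Y^2$ at time $1$, centered at $0$. In this section $\E$ and $\norm{\cdot}$ denote the integral and the $L^2$ norm for $\nu$. The measure $\nu_q^t$ is the left translate of $\nu_0^t$ by $q$, and $\nu_0^t$ is the image of $\nu$ under $\delta_{\sqrt t}$, where $\delta_\lambda(z,u)=(\lambda z,\lambda^2u)$. In particular $\td_t$ is left invariant.

We quote two facts. First, $\nu$ has the strictly positive density \cite{Ga}, \cite[Section 2]{BBBC}
\[
h(z,u)=\frac1{8\pi^2}\int_\R e^{i\lambda u}\exp\Big(-\frac{|z|^2}4\lambda\coth\lambda\Big)\frac{\lambda}{\sinh\lambda}\dd\lambda .
\]
Thus $h$ is a Schwartz function, invariant under rotations of $z$. Under $\nu$, the variable $z$ is a centered Gaussian with covariance $2I$. Also $\E e^{i\lambda u}=1/\cosh\lambda$, so $\E u=0$ and $\E u^2=1$. Second, by \cite[proof of Theorem 3.1]{BBBC}, the field $J=(Y\log h,-X\log h)$ satisfies
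\begin{equation}\label{eq:fisher}
\norm{J}^2=\E|\nabla\log h|^2=2 .
\end{equation}

\begin{lemma}\label{lem:ibp}
For every polynomial $\varphi$ we have $\norm{\varphi J}<\infty$, and for $f\in C_c^\infty$,
\[
\E[\varphi\,Uf]=\E\big[\big(\varphi J+(Y\varphi,-X\varphi)\big)\cdot\nabla f\big].
\]
\end{lemma}

\begin{proof}
For the identity, write $U=XY-YX$ and integrate by parts. For the integrability we use Glaeser's argument \cite{Gl}. Let $D$ be the Euclidean derivative, and let $m(p)$ be the maximum of $h+|D^2h|$ on the Euclidean unit ball around $p$. Taylor's formula gives $0\le h-\eps|Dh|+\eps^2m$ for $0<\eps\le1$. Taking $\eps^2=h/m$ yields $|Dh|^2/h\le4m$, and $m$ decreases rapidly.
\end{proof}

\subsection{Smoothing effect of the flow}

\begin{theorem}\label{thm:H}
There are $K,\kappa>0$ such that $d_t=Kd_{\Rm(\kappa\sqrt t)}$ for all $t>0$.
\end{theorem}

\begin{proof}
The automorphism $\delta_{\sqrt t}$ multiplies $\dcc$ by $\sqrt t$. Hence it carries $\sqrt t\,d_1$ to $d_t$. It also carries $\sqrt t\,d_{\Rm(\kappa)}$ to $d_{\Rm(\kappa\sqrt t)}$, so we may take $t=1$.

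\medskip
\emph{Definition of the norm.} For $v=(a,b,c)\in\R^3$, let $\hat vf(p)=\frac{\mathrm d}{\mathrm ds}\big|_{s=0}f((sv)\cdot p)$. Explicitly, $\hat v=aX+bY+(c+ay-bx)U$. Let $T$ be the closure of $\{\nabla f:f\in C_c^\infty\}$ in $L^2(\nu;\R^2)$, and let $V_v$ be the orthogonal projection on $T$ of
\[
2(a,b)+(c+ay-bx)J .
\]
By Lemma \ref{lem:ibp},
\begin{equation}\label{eq:rep}
\E[\hat vf]=\E[V_v\cdot\nabla f]\qquad\text{for }f\in C_c^\infty .
\end{equation}
We set
\begin{equation}\label{eq:N}
N(v)=\norm{V_v}=\sup\big\{\E[\hat vf]:f\in C_c^\infty,\ \norm{\nabla f}\le1\big\}.
\end{equation}
A cut-off shows that polynomials $f$ also satisfy \eqref{eq:rep} and $\nabla f\in T$. For $f=x,y,u$, the left side of \eqref{eq:rep} is $a,b,c$. So the linear map $v\mapsto V_v$ is injective, and $N^2$ is a positive definite quadratic form. Rotations of $z$ are automorphisms preserving $\nu$ and $\norm{\nabla f}$, so they preserve $N$. Hence
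\[
N(v)^2=K^2(a^2+b^2+c^2/\kappa^2)
\]
for some $K,\kappa>0$. We claim that
\begin{equation}\label{eq:claim}
\td_1(0,v)/N(v)\to1\qquad\text{as }v\to0 .
\end{equation}

\medskip
\emph{Upper bound.} Apply \eqref{eq:rep} to $p\mapsto f((sv)\cdot p)$. Since $s\mapsto sv$ is a one-parameter subgroup and $\nabla$ is left invariant, the curve $s\mapsto\nu^1_{sv}$ has the velocity field $p\mapsto V_v((-sv)\cdot p)$. Its norm in $L^2(\nu^1_{sv})$ is $N(v)$. Proposition \ref{prop:ce} gives $\td_1(0,v)\le N(v)$.

\medskip
\emph{Lower bound.} Let $f\in C_c^\infty$. As $\nabla f$ is $\dcc$-Lipschitz, integration along a geodesic gives
\[
f(q)-f(p)\le|\nabla f(p)|\,\dcc(p,q)+c_f\,\dcc(p,q)^2 .
\]
Integrate this against an optimal coupling of $\nu$ and $\nu_v^1$. The function $v\mapsto\int f\dd\nu_v^1$ is smooth, with differential $v\mapsto\E[\hat vf]$ at $0$. Using the upper bound for the quadratic term, we obtain
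\[
\E[\hat vf]\le\norm{\nabla f}\,\td_1(0,v)+O(|v|^2).
\]
Suppose that $\td_1(0,v_n)/N(v_n)\to\ell$ along a sequence $v_n\to0$. We may assume that $v_n/N(v_n)\to w$. Then $\E[\hat wf]\le\ell\norm{\nabla f}$ for all $f\in C_c^\infty$, so $\ell\ge N(w)=1$. This proves \eqref{eq:claim}.

\medskip
\emph{Identification of the distance.} The Euclidean mean of $\nu^1_v$ is $v$, and the coordinates are $O(1+\dcc(0,\cdot)^2)$. Integrals of continuous functions with this growth are $W$-continuous \cite[Theorem 6.9]{Vi}. Hence $\td_1(0,v)\to0$ forces $v\to0$. By \eqref{eq:claim} and left invariance, $\td_1$ and $Kd_{\Rm(\kappa)}$ therefore define the same topology, and their ratio tends to $1$ uniformly at small distances. So they assign the same length to every continuous curve, and $d_1=Kd_{\Rm(\kappa)}$.
\end{proof}

The next two propositions complete the proof of Theorem \ref{thm:3}.

\begin{proposition}\label{prop:const}
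We have $K^2\ge2$ and $K/\kappa<\sqrt2$.
\end{proposition}

\begin{proof}
\emph{Estimate on $K$.} Following Driver and Melcher \cite{DM}, we test with a polynomial. For $v=(1,0,0)$ and $f=3x+yu$,
\[
\hat vf=3+\tfrac12y^2,\qquad\nabla f=\big(3-\tfrac12y^2,\ u+\tfrac12xy\big).
\]
So $\E[\hat vf]=4$ and $\norm{\nabla f}^2=6+2=8$. By \eqref{eq:rep}, $K^2\ge16/8=2$.

\emph{Estimate on $\kappa$.} The number $K/\kappa=N(0,0,1)$ is the norm of the projection of $J$ on $T$. By \eqref{eq:fisher}, it suffices to show that $J\notin T$. We have $xY-yX=x\partial_y-y\partial_x+\frac12|z|^2U$, so rotation invariance gives
\[
\E[|z|^2Uf]=-2\,\E[(y,-x)\cdot\nabla f].
\]
Comparing with Lemma \ref{lem:ibp} for $\varphi=|z|^2$, we see that $Q=|z|^2J+4(y,-x)$ is orthogonal to $T$. Integration by parts gives $\E[z\cdot\nabla\log h]=-2$ and $\E[|z|^2z\cdot\nabla\log h]=-16$. Since $\E|z|^4=32$,
\[
\E[J\cdot Q]=\E\big[|z|^2|\nabla\log h|^2\big]-8=\E\big[|z|^2\,|\nabla\log h+z/2|^2\big].
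\]
If this vanished, then $X$ and $Y$, and hence $U$, would annihilate $\log h+|z|^2/4$. The probability density $h$ would be independent of $u$, which is impossible. So $J\notin T$.
\end{proof}

\begin{proposition}
As $t\to0$, we have $d_t\to K\dcc$ pointwise, and $(\He,d_t)\to(\He,\dcc)$ in the pointed Gromov--Hausdorff sense.
\end{proposition}

\begin{proof}
Take a curve of $d_{\Rm(\eps)}$-length $\Lambda$ and delete the $U$-component of its velocity. The new curve is horizontal and has length at most $\Lambda$. Its endpoint has moved vertically by at most $\eps\Lambda$. The horizontal lift of a circle of area at most $\eps\Lambda$ closes this gap. Thus
\[
d_{\Rm(\eps)}\le\dcc\le d_{\Rm(\eps)}+\sqrt{4\pi\eps\,d_{\Rm(\eps)}} .
\]
By Theorem \ref{thm:H}, $d_t-K\dcc\to0$ uniformly on pairs of points for which either distance is at most a given $R$. Finally, $\delta_K$ is an isometry from $(\He,K\dcc)$ onto $(\He,\dcc)$.
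\end{proof}

\begin{remark}[The Driver--Melcher constant]\label{rem:K}
Let $P_tf(q)=\int f\dd\nu^t_q$. For $v=(a,b,0)$ we have $(aX+bY)P_1f(0)=\E[\hat vf]$. So by \eqref{eq:N}, translation and dilation, the best constant in $|\nabla P_tf|^2\le C_2P_t(|\nabla f|^2)$ is $C_2=K^2$.

The bound $K^2\ge2$ is in fact strict. With $v$ and $f$ as in the proof of Proposition \ref{prop:const}, equality would force $V_v=\frac12\nabla f$. Applied to the polynomial $xu^2$, identity \eqref{eq:rep} would then read $1=\frac32+\frac14\E[x^2u^2]$, which is false. This excludes the value $C_2=2$ suggested in \cite[Remark 3.2]{BBBC}. We do not decide whether $C_2\ge4$.
\end{remark}

\end{document}
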